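\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{newtxtext,newtxmath}
\usepackage{slashed}

\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{When Can a Transferred Anomaly Relax the QCD Vacuum Angle?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Nambu-Goldstone (NG) bosons which have no color anomaly and reach QCD only through a mediating gauge field.
The known no-go argument for them neglects the vacuum structure of the mediator.
We include it at arbitrary coupling, for theories whose topological sectors have non-negative weights, such as vector-like ones.
We prove that any number of such bosons relax every value of $\theta$ if and only if the topological charges are locked by an integer relation,
with an explicit error bound for approximate relaxation.
For one boson with a small effective anomaly coefficient $c$, we bound the removed fraction of $\theta$ by a power of $|c|$ arbitrarily close to the optimal one.
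Approximate locking does occur in a model with massive quarks which have no tree-level coupling to the boson.
\end{abstract}

\subsection*{Introduction}

Two small quantities of particle physics, the QCD vacuum angle $\theta$ and the neutrino mass, both suggest a spontaneously broken $U(1)$ symmetry.
The first leads to the axion of the Peccei-Quinn (PQ) mechanism~\cite{pq}, and the second to the Majoron~\cite{majoron}.
The two particles can be identified if new quarks carry the symmetry~\cite{shin}.
Latosi\'nski, Meissner and Nicolai~\cite{nicolai} suggested that new quarks are unnecessary,
because loops already connect the Majoron to $G\tilde G$.

Nakawaki~\cite{nakawaki} argued that such an anomaly transfer never solves the strong CP problem when the quarks are massive,
and concluded that an axion needs a tree-level coupling to quarks.
That argument explicitly sets aside the vacuum structure of the gauge field which mediates the transfer.
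Later work supports the perturbative conclusion.
The loop-induced operator is $(\partial^2a)G\tilde G$ and not $aG\tilde G$~\cite{heeck};
see also~\cite{quevillon,herrero}.

The closest non-perturbative results rest on the periodicity of the NG field.
Fraser and Reece~\cite{fraser} showed that its gauge couplings stay quantized while it is massless.
However, instantons of the mediator give it a mass, and then the coupling may be any function $g(a)$ with integer monodromy.
This was stressed for the photon coupling by Agrawal and Platschorre~\cite{agrawal},
who also gave a heuristic estimate that the squared mass is linear in the non-quantized part.
Periodicity therefore does not limit how much of $\theta$ a transferred anomaly can remove.
The sum rules for mixed axions~\cite{gavela,navarro} do not limit it either, since they take the gluon couplings and the extra potential as inputs.

We obtain such limits by combining the integrality of topological charges with the positivity used by Vafa and Witten~\cite{vw}.
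Theorem 1 is a quantitative converse of the PQ mechanism, valid for any number of NG bosons and the whole range of $\theta$.
Theorem 2 bounds the residual angle in terms of the transferred anomaly coefficient.
Neither uses an expansion in a gauge coupling or a low-energy model.
A toy model comes first, to show what the mediator's vacuum can do, and the general statements and proofs follow it.

\subsection*{Toy model example}

We take the model of~\cite{nakawaki} and replace its photon by the gauge field of a group $H$.
The gauge group is $SU(3)_c\times H$, and the matter Lagrangian is
\begin{align}
\mathcal{L}=i\bar e\slashed{D}e+i\bar{\mathrm q}\slashed{D}\mathrm q-m\bar{\mathrm q}\mathrm q
+|\partial_\mu S|^2-U(|S|^2)-y(S\bar eP_\mathrm{L}e+\mathrm{h.c.}).
\end{align}
The ``lepton'' $e$ is colorless, and both $e$ and the quark $\mathrm q$ are charged under $H$.
To find the potential of the NG boson $a$, we treat $S$ as a constant background,
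\begin{align}
S=Me^{i\alpha},\qquad \alpha=a/f,\qquad f=\sqrt2M,\qquad m_e=yM>0,
\end{align}
on a Euclidean torus of volume $V=L^4$.
The vacuum angle of $H$ is absorbed in $\alpha$.

The non-zero eigenvalues of the lepton Dirac operator come in pairs $\pm i\lambda$, and each pair contributes $\lambda^2+m_e^2$ to the determinant.
Each of the $n_\mathrm{L}$ left-handed and $n_\mathrm{R}$ right-handed zero modes contributes $m_ee^{\pm i\alpha}$, respectively.
Hence, as in~\cite{ls},
\begin{align}
\det\!\big(\slashed{D}+m_ee^{i\alpha}P_\mathrm{L}+m_ee^{-i\alpha}P_\mathrm{R}\big)
=e^{i\alpha K}\,m_e^{\,n_\mathrm{L}+n_\mathrm{R}}\prod_{\lambda>0}(\lambda^2+m_e^2),
\label{det}
\end{align}
where the integer $K=n_\mathrm{L}-n_\mathrm{R}$ depends only on the topology of the $H$ field.
The quark determinant has the same form without the phase, so it is non-negative.
Let $Q$ be the topological charge of the gluon field.
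The normalized partition function is then
\begin{align}
z(\theta,\alpha)\equiv\frac{Z(\theta,\alpha)}{Z(0,0)}=\sum_{Q,K}P(Q,K)\,e^{i(\theta Q+\alpha K)},\qquad P(Q,K)\ge0 .
\label{z}
\end{align}

Expand the vacuum energy density $E=-V^{-1}\ln z$ around the origin:
\begin{align}
E&\simeq\tfrac12\chi_G\theta^2+\chi_{GA}\theta\alpha+\tfrac12\chi_A\alpha^2\notag\\
&=\tfrac12\chi_G(\theta+c\alpha)^2+\tfrac12(\chi_A-c^2\chi_G)\alpha^2,
\qquad c\equiv\frac{\chi_{GA}}{\chi_G}.
\label{c}
\end{align}
The CP-odd condensate $\av{G\tilde G}$ is proportional to $\partial_\theta E=\chi_G(\theta+c\alpha)$.
Thus $c$ is the \textit{transferred anomaly coefficient} at zero momentum.
The mass of the boson is given by $m_a^2f^2=\chi_A$ at leading order in $1/f$.
Minimizing over $\alpha$ leaves the angle
\begin{align}
\theta+c\alpha=R\,\theta,\qquad R\equiv1-\frac{c^2\chi_G}{\chi_A}=1-\frac{\chi_{GA}^2}{\chi_G\chi_A}.
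\label{R}
\end{align}
A perfect axion has $R=0$, and a boson which does nothing has $R=1$.

For $H=U(1)$ without magnetic flux, $K=0$ on every configuration and $\alpha$ drops out of (\ref{z}).
This is the known result that no loop order produces a potential.

Now let $H=SU(3)$, with $e$ in $(\mathbf1,\mathbf3)$ and $\mathrm q$ in $(\mathbf3,\mathbf3)$.
The index of the quark Dirac operator is $3(Q+K)$, so $P(Q,K)$ contains the factor $m^{3|Q+K|}$.
As $m\to0$ at fixed $V$, only the sectors with $K=-Q$ survive,
and $z$ depends only on $\theta-\alpha$ up to terms of order $m^3$.
The boson then cancels $\theta$ as accurately as we wish,
although the quark is massive and has no tree-level coupling to it.
So the conclusion of~\cite{nakawaki} needs a qualification once the mediator has instantons.
The mechanism in this example is that of a nearly massless exotic quark, which is well known~\cite{kim,hook}.

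A dilute-gas approximation illustrates the intermediate cases.
Keep gluon instantons, $H$ instantons and pairs with $(Q,K)=\pm(1,-1)$:
\begin{align}
E=\zeta_G(1-\cos\theta)+\zeta_A(1-\cos\alpha)+\zeta\,[1-\cos(\theta-\alpha)].
\label{gas}
\end{align}
The densities $\zeta_G$ and $\zeta_A$ vanish as $m^3$, while $\zeta$ does not. This gives
\begin{align}
c=-\frac{\zeta}{\zeta+\zeta_G},\qquad 1-R=|c|\,\frac{\zeta}{\zeta+\zeta_A}.
\label{gasR}
\end{align}
A fractional transfer is possible here, but it removes at most the fraction $|c|$ of $\theta$.

One may ask whether a strongly coupled mediator could do better. Consider
\begin{align}
E=\chi_G\big[1-\cos\big(\theta+g(\alpha)\big)\big],\qquad g(\alpha)=c\sin\alpha+5\sin^3\alpha,
\label{fake}
\end{align}
with a tiny $c\neq0$.
This potential is periodic in both angles and CP invariant. It is minimal at the origin and gives $a$ a mass.
It thus passes the tests of~\cite{fraser,vw}.
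Yet $g$ covers $[-\pi,\pi]$, so every $\theta$ is canceled exactly.
We show next that positivity forbids every potential of this kind.

\subsection*{General Discussion}

Let there be $r$ NG bosons with angles $\alpha=(\alpha_1,\dots,\alpha_r)$. Our basic assumption is the following.

\medskip
\noindent\textbf{(P)} \textit{Equation (\ref{z}) holds with $Q\in\mathbb Z$, $K\in\mathbb Z^r$ and $\alpha K$ read as $\alpha\cdot K$.
The weights satisfy $P(Q,K)=P(-Q,-K)\ge0$ and have finite moments.}
\medskip

By (\ref{det}) and CP, the weights are non-negative and symmetric in the setting of~\cite{vw}:
the fermions have vector-like gauge couplings and positive masses at $\alpha=0$,
the scalars are backgrounds, and $\theta$ is the only CP-violating parameter.
The group $H$, its couplings, and the numbers and representations of quarks and leptons are arbitrary.
The integer $K_i$ is the sum of the lepton indices weighted by their charges under the $i$-th symmetry.
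This is the only place where the path integral is used.
From now on $\av{\cdots}$ and $\Pr$ refer to the probability distribution $P$, so that
$z=\av{\cos(\theta Q+\alpha\cdot K)}$.

\paragraph{Relaxation of an arbitrary angle.}
Fix any volume $V$ and define
\begin{align}
D&=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\Big[1-\max_\alpha z(\theta,\alpha)\Big],\\
\eta&=\inf\big\{\Pr(n_0Q+n\cdot K\ne0)\;:\;n_0\in\mathbb Z\setminus\{0\},\ n\in\mathbb Z^r\big\}.
\end{align}
The number $D$ measures the $\theta$ dependence left after relaxation.
Indeed, let $E_\mathrm{eff}(\theta)=-V^{-1}\ln\max_\alpha z$, and suppose that the residual angle never exceeds $\theta_{\max}$,
in the sense that $|dE_\mathrm{eff}/d\theta|\le\chi_G\theta_{\max}$.
Since $E_\mathrm{eff}(0)=0$ and $1-e^{-x}\le x$, we then have
\begin{align}
D\le\tfrac{\pi}{2}\,\chi_GV\,\theta_{\max}.
\label{Dtheta}
\end{align}
The number $\eta$ measures how far the color charge is from being locked to the mediator's charges.

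Let $d$ be the determinant of the $r\times r$ matrix whose rows are $r$ independent samples of $K$.
If $d=0$ with probability one, then $K$ lies in a lattice of lower rank.
In that case some combinations of the bosons drop out of $z$, and we discard them.
So we assume $\Pr(d\ne0)>0$ and set
\begin{align}
B=\frac{\av{d^2}}{\Pr(d\neq0)}.
\end{align}
For one boson, $B$ is the mean of $K^2$ over the sectors with $K\ne0$.

\medskip
\noindent\textbf{Theorem 1.} \textit{Under (P),}
\begin{align}
\tfrac12D\;\le\;\eta\;\le\;(r+1)^2BD .
\label{thm1}
\end{align}
\textit{In particular, $D=0$ if and only if a relation $n_0Q+n\cdot K=0$ with integers $n_0\neq0$ and $n$ holds in every sector of non-zero weight.
If $r=1$ and $4BD<\Pr(|Q|=1)$, there is an integer $N\ne0$ such that}
\begin{align}
\Pr(K\ne NQ)\le4BD,\qquad |z(\theta,\alpha)-z(\theta+N\alpha,0)|\le8BD
\label{lock}
\end{align}
\textit{for all $\theta$ and $\alpha$.}
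\medskip

\noindent\textit{Proof.}
Given $n_0\ne0$ and $n$, choose $\alpha=\theta n/n_0$.
Then $\theta Q+\alpha\cdot K$ vanishes whenever $n_0Q+n\cdot K$ does.
So $1-z\le2\Pr(n_0Q+n\cdot K\ne0)$, which proves $D\le2\eta$.

For the other direction, take $r+1$ independent samples $(Q^{(j)},K^{(j)})$, $j=0,\dots,r$,
and let $\Delta$ be the determinant of the matrix with these rows.
Denote by $C_j$ the cofactors of the first column. They satisfy
\begin{align}
\sum_jC_jQ^{(j)}=\Delta,\qquad\sum_jC_jK^{(j)}=0 .
\end{align}
Each $C_j$ is an integer independent of the $j$-th sample, and $|C_j|$ is distributed as $|d|$.
With $x_j=\theta Q^{(j)}+\alpha\cdot K^{(j)}$ we get, for every $\alpha$,
\begin{align}
\theta\Delta=\sum_jC_jx_j .
\end{align}
The left side does not contain the NG fields.
Because the $C_j$ are integers, repeated use of $|\sin(u+v)|\le|\sin u|+|\sin v|$, followed by the Cauchy-Schwarz inequality, gives
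\begin{align}
\sin^2\frac{\theta\Delta}{2}\le\Big(\sum_j|C_j|\,\Big|\sin\frac{x_j}{2}\Big|\Big)^2\le(r+1)\sum_jC_j^2\sin^2\frac{x_j}{2}.
\end{align}
Taking the expectation value and using the independence of $C_j$ and $x_j$, we find
\begin{align}
\av{1-\cos\theta\Delta}\le(r+1)^2\av{d^2}\,[1-z(\theta,\alpha)].
\end{align}
Now minimize the right side over $\alpha$ and average over $\theta$. Since $\Delta$ is an integer,
\begin{align}
\Pr(\Delta\ne0)\le(r+1)^2\av{d^2}D .
\end{align}
The probability of $\Delta\ne0$ conditional on $C_0\ne0$ is therefore at most $(r+1)^2BD$.
It is an average over the values of the samples $1,\dots,r$ with $C_0\neq0$,
so the same bound holds for at least one fixed choice of these samples.
For that choice $\Delta=n_0Q^{(0)}+n\cdot K^{(0)}$, with fixed integers $n_0=C_0\ne0$ and $n$. Thus
\begin{align}
\Pr(n_0Q+n\cdot K\ne0)\le(r+1)^2BD .
\label{relation}
\end{align}
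This proves (\ref{thm1}) and the statement about $D=0$.

Finally let $r=1$ and $4BD<\Pr(|Q|=1)$.
By (\ref{relation}), $n_0Q+nK=0$ holds in some sector with $|Q|=1$.
Hence $n\neq0$ and $n$ divides $n_0$, and the relation reads $K=NQ$ with $N=-n_0/n\ne0$.
The phases in $z(\theta,\alpha)$ and $z(\theta+N\alpha,0)$ agree whenever $K=NQ$, which gives (\ref{lock}).
\hfill$\square$
\medskip

Equation (\ref{lock}) is the Ward identity of a PQ symmetry with color anomaly $N$.
We did not assume such a symmetry: the relaxation of $\theta$ forces it to emerge.
The toy model with a light quark has $N=-1$.
The potential (\ref{fake}) has $D=0$ and $\Pr(|Q|=1)>0$ but is not a function of $\theta+N\alpha$, so it is incompatible with (P).

The factor $B$ cannot be omitted.
Let $K=Q+\ell J$, where $\ell$ is a large integer and $J=\pm1$ with equal probability, independently of $Q$.
Choosing the multiple of $2\pi/\ell$ nearest to $-\theta$ for $\alpha$ gives $D\le\pi^2\av{Q^2}/(6\ell^2)$.
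On the other hand, $\eta\ge\min\{\Pr(Q=0),\Pr(Q\ne0)\}$ for all $\ell$, and $B\simeq\ell^2$.
So the upper bound in (\ref{thm1}) has the right order in $B$.
In this example $\theta$ is scanned by a large number of discrete vacua, an idea of the kind considered in~\cite{dvali}.

\paragraph{Fractional transfer.}
We next take $r=1$ and pass to infinite volume. Here the bounds will not involve $B$.
From now on $\chi_G$, $\chi_{GA}$ and $\chi_A$ denote the limits of $\av{Q^2}/V$, $\av{QK}/V$ and $\av{K^2}/V$.
We assume that they exist and that $\chi_G>0$, and we define $c$ and $R$ from them by (\ref{c}) and (\ref{R}).
If $c=0$, nothing is transferred.
If $c\ne0$, the Cauchy-Schwarz inequality gives $\chi_A>0$ and $0\le R<1$.

For each $V$, put $s^2=\chi_GV$ and $\sigma^2=\chi_AV$, and define the relative finite-size error
\begin{align}
\epsilon=\max\left\{\frac{|\av{Q^2}-s^2|}{s^2},\ \frac{|\av{QK}-\chi_{GA}V|}{s\sigma},\ \frac{|\av{K^2}-\sigma^2|}{\sigma^2}\right\}.
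\label{eps}
\end{align}
We also need two quantities which depend only on the distribution of the color charge,
\begin{align}
\kappa_p=\frac{\av{|Q|^p}^{1/p}}{s},\qquad w=\sum_{n\in\mathbb Z}\min\{\Pr(Q=n),\Pr(Q=n+1)\}.
\end{align}
If the distribution has a single peak, then $w=1-\Pr(Q=0)$.
We write $\|x\|$ for the distance from $x$ to the nearest integer.

\medskip
\noindent\textbf{Theorem 2.} \textit{Assume (P) and $c\ne0$. For every $V$ and every $p>2$,}
\begin{align}
1-R&\le\max\Big\{4\epsilon^2,\ (1+\epsilon)\,(2\kappa_p)^{\frac{p}{p-1}}\,(|c|s)^{\frac{p-2}{p-1}}\Big\},
\label{small}\\
R+4\epsilon&\ge(1-R)\,\frac{\av{\|cQ\|^2}}{c^2s^2}\ \ge\ (1-R)\,\frac{w}{4s^2}\,\frac{\|c\|^2}{c^2}.
\label{frac}
\end{align}
\textit{If $V\epsilon\to0$ and $w$ stays away from zero as $V\to\infty$,
then $R=0$ implies that $c$ is a non-zero integer and that $\Pr(K\ne cQ)\to0$.}
\medskip

\noindent\textit{Proof.}
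Let $\rho=\sqrt{1-R}$. Then $|\chi_{GA}|V=\rho s\sigma$ and $|c|s=\rho\sigma$.

Since $K$ is an integer and $p/(p-1)<2$, we have $|K|^{p/(p-1)}\le K^2$.
H\"older's inequality and (\ref{eps}) then give
\begin{align}
(\rho-\epsilon)s\sigma\le|\av{QK}|\le\kappa_ps\,\av{K^2}^{1-1/p}\le\kappa_ps\,\big[(1+\epsilon)\sigma^2\big]^{1-1/p}.
\end{align}
If $\rho\le2\epsilon$, then (\ref{small}) holds.
Otherwise $\rho-\epsilon>\rho/2$, and substituting $\sigma=|c|s/\rho$ yields
\begin{align}
\rho^{2-2/p}\le2\kappa_p(1+\epsilon)^{1-1/p}(|c|s)^{1-2/p}.
\end{align}
Raising this to the power $p/(p-1)$ proves (\ref{small}).

Integrality of $K$ also gives $|K-cQ|\ge\|cQ\|$.
We have $\chi_A-2c\chi_{GA}+c^2\chi_G=R\chi_A$ and $|c|s\le\sigma$, so (\ref{eps}) implies
\begin{align}
\av{\|cQ\|^2}\le\av{(K-cQ)^2}\le R\sigma^2+\epsilon(\sigma+|c|s)^2\le(R+4\epsilon)\sigma^2 .
\label{var}
\end{align}
With $\sigma^2=c^2s^2/(1-R)$, this is the first inequality in (\ref{frac}).
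For the second, the triangle inequality gives $\|cn\|+\|c(n+1)\|\ge\|c\|$,
and hence $\|cn\|^2+\|c(n+1)\|^2\ge\|c\|^2/2$.
Writing $P_n=\Pr(Q=n)$, we obtain
\begin{align}
\av{\|cQ\|^2}=\frac12\sum_n\Big(P_n\|cn\|^2+P_{n+1}\|c(n+1)\|^2\Big)\ge\frac w4\|c\|^2 .
\end{align}

If $R=0$, then (\ref{frac}) says $w\|c\|^2\le16c^2\chi_GV\epsilon$, and the limit $V\to\infty$ gives $\|c\|=0$.
Then $K-cQ$ is an integer, and (\ref{var}) gives $\Pr(K\ne cQ)\le4\chi_AV\epsilon\to0$.
\hfill$\square$
\medskip

The numbers $c$ and $R$ belong to the infinite-volume theory, so $V$ is a free parameter in (\ref{small}) and (\ref{frac}).
The error $\epsilon$ refers to the theory with $\alpha$ frozen, and the lightness of $a$ does not affect it.
If that theory has a finite correlation length $\xi$, one expects $\epsilon\le Ae^{-L/\xi}$ (compare~\cite{luscher})
and $\kappa_p$ bounded as $V\to\infty$.
Under these two conditions, we may choose $L=\xi\ln(1/|c|)$ and a large $p$ in (\ref{small}).
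Together with $\chi_A=c^2\chi_G/(1-R)$, this gives, for small $|c|$ and every $\delta>0$,
\begin{align}
1-R\le C_\delta\,|c|^{1-\delta},\qquad m_a^2f^2\ge C_\delta^{-1}\,|c|^{1+\delta}\,\chi_G .
\label{scaling}
\end{align}
The constant depends only on $\delta$, $A$, $\chi_G\xi^4$ and the bound on $\kappa_p$.

A true axion with coupling $c$ would have $m_a^2f^2=c^2\chi_G$.
By (\ref{scaling}), a weakly transferred anomaly always comes with a much larger mass, and this is why the boson hardly moves.
For the gluon coupling, (\ref{scaling}) turns the linear estimate of~\cite{agrawal} into a lower bound, up to $\delta$.
The exponent $1$ cannot be improved.
The gas (\ref{gas}) is a sum of independent Poisson variables, so it satisfies (P) with $\epsilon=0$,
and by (\ref{gasR}) it has $1-R=|c|$ when $\zeta_A=0$.

\paragraph{Size of the bounds.}
Take $\chi_G^{1/4}=75.5$~MeV~\cite{villadoro} and $L=8/m_\pi$ with $m_\pi=135$~MeV.
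Then $s^2\simeq400$, and a nearly Gaussian $Q$ has $\kappa_4^4\simeq3$ and $w\simeq0.98$.
The values of $\epsilon$ below are assumed for illustration.
For a coefficient of multi-loop size, $|c|\le10^{-6}$, and $\epsilon\le0.02$, the bound (\ref{small}) with $p=4$ gives
\begin{align}
1-R\le\max\big\{4\epsilon^2,\ (1+\epsilon)(16\kappa_4^4c^2s^2)^{1/3}\big\}<3\times10^{-3}.
\end{align}
More than $99.7\%$ of the angle remains.
For any $0<|c|\le1/2$ and $\epsilon\le10^{-4}$, the bound (\ref{frac}) gives $R>2\times10^{-4}$.
This is six orders of magnitude above the suppression $10^{-10}$ which an axion has to provide.

\paragraph{Scope.}
We have not established (P) for chiral mediators, or with quantum fluctuations of $S$ included.
The theorems cover those cases whenever the total weight of each sector is non-negative, even if the integrand is not.
The minimal Majoron does not need them, since the anomaly-free $B-L$ symmetry keeps its potential flat~\cite{heeck,herrero}.
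Theorem 1 is a finite-volume statement about all $\theta$,
while Theorem 2 concerns the linear response around $\theta=\alpha=0$ in infinite volume.
In both, $\theta$ is an independent parameter.
They do not restrict models in which it is tied to other phases by the ultraviolet theory, such as those discussed in~\cite{navarro}.

\subsection*{Conclusion}

We have extended the no-go result for anomaly transfer to mediators with non-trivial vacuum structure and arbitrary coupling,
assuming that the topological sectors have non-negative weights.
Such a mediator can transfer a non-quantized anomaly coefficient to QCD.
With the usual finite-size behavior, however, a small coefficient $c$ removes at most a fraction of order $|c|^{1-\delta}$ of the vacuum angle,
and no fractional coefficient removes all of it.

Complete relaxation is equivalent to an integer relation between the topological charges, that is, to an emergent PQ symmetry.
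This criterion replaces the requirement of a tree-level coupling to quarks.
Within this class of theories, a Majoron-like boson without such a coupling can be the axion,
but only if the dynamics locks the instantons of its own sector to those of QCD.

\end{document}
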